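\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Generic Blow-Up for Dyadic Models]{Generic Blow-Up for Dyadic Models\\
of the Euler and Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all quadratic, energy conserving dyadic models with a given number
of components per shell and a given range of interaction. For an open set of
coefficients of full measure, and for large shell ratio, every nonzero inviscid
solution blows up in $H^{1/3+\delta}$. So does every solution of large energy
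when the dissipation exponent is below $1/3$. Above $1/3$, all Leray--Hopf
solutions of the forced models obey Kolmogorov's flux law, and obey his
two-thirds law up to a small power of the viscosity. The exponent $1/3$ is
sharp: above it, an open set of models is globally regular. No sign condition
is placed on the coefficients or on the data.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $m,R\geq1$ and a shell ratio $\la>1$. The subject of this paper is
the system
\begin{equation}\label{eq:model}
\frac{da_j}{dt}=N_j(a)-\nu\la^{2\gamma j}a_j,\qquad
N_j(a):=\sum_{p,q}\la^{j+\max(q,0)}B_{p,q}(a_{j+p},a_{j+q}),
\end{equation}
for vectors $a_j(t)\in\R^m$, $j\geq0$. Here $\nu,\gamma\geq0$, and
$a_j\equiv0$ for $j<0$. The sum runs over the integers $p\leq q$ for which
$\{0,p,q\}$ has diameter at most $R$, and each
$B_{p,q}:\R^m\times\R^m\to\R^m$ is bilinear. The only structural assumption is
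formal conservation of energy:
\begin{equation}\label{eq:cons}
\sum_{j\in\mathbb Z}\sum_{p,q}x_j\cdot B_{p,q}(x_{j+p},x_{j+q})=0
\end{equation}
for all finitely supported sequences $(x_j)_{j\in\mathbb Z}$. The families
$B=(B_{p,q})$ with this property form a finite dimensional vector space
$\mathcal B_{m,R}$, whose elements we call \emph{models}.

A solution is a sequence of $C^1$ functions satisfying each equation of
\eqref{eq:model}. We measure it in the $H^s$-norms
\[
\|a\|_s^2:=\sum_{j\geq0}\la^{2sj}|a_j|^2,
\]
so that $\|a\|_0^2$ is the energy. The nonlinearity is a bounded quadratic map
of $H^1$. Hence the system is locally well-posed in $C_tH^1$, and such a
solution continues as long as its $H^1$-norm stays bounded.

Kiselev and Zlato\v s \cite{KZ} observed that $\mathcal B_{1,1}$ is the
two-parameter family
\begin{equation}\label{eq:KPO}
N_j(a)=\alpha\big(\la^ja_{j-1}^2-\la^{j+1}a_ja_{j+1}\big)
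+\beta\big(\la^ja_{j-1}a_j-\la^{j+1}a_{j+1}^2\big).
\end{equation}
It is spanned by the Katz--Pavlovi\'c (KP) model $(\alpha,\beta)=(1,0)$ and the
Obukhov model $(\alpha,\beta)=(0,1)$, which behave in opposite ways.

\begin{thm*}[\cite{KZ}; see also \cite{FP,KP,Wa,BFM}]
Let $\nu=0$. In the KP model, every nonzero $H^1$ solution blows up in finite
time. In the Obukhov model, every solution with data in $H^s$, $s>1$, stays in
$H^s$ for all time.
\end{thm*}

Kiselev and Zlato\v s asked what happens in between. Jeong and Li gave a
partial answer by means of a linear functional of the solution.

\begin{thm*}[\cite{JL}]
Let $\la=2$, $\alpha=1$, $\nu=0$ and $1/3<s<1$. If
$0\leq\beta<(2^s-2^{1-2s})/(1+2^{1-3s})$, then nonzero nonnegative data for
\eqref{eq:KPO} blow up in $H^s$.
\end{thm*}

They also treated $\nu>0$ and $\gamma<1/3$, for small $\beta$ and suitable
data, and they proposed to study longer interactions. For the KP model itself,
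the effect of dissipation is well understood.

\begin{thm*}[\cite{Ch,Zh}; see also \cite{BMR}]
Consider the KP model with $\nu>0$ and nonnegative data. If $\gamma<1/3$, then
large data blow up. If $\gamma\geq1/3$ and $\la>2^{3/2}$, then smooth data stay
smooth.
\end{thm*}

The other blow-up theorems known to us also concern particular systems. Tao
\cite{Tao} designed a model with several components per shell which blows up
under the dissipation of the three-dimensional Navier--Stokes equations.
Palasek \cite{Pa} did this for a forced Obukhov model with super-geometric
frequencies. Cheskidov, Dai and Palasek \cite{CDP} have announced it for
\eqref{eq:KPO} with $\la=2^{5/2}$, $\gamma=2/5$ and $\beta=10^5\alpha$. Kim
\cite{Kim} gave a computer-assisted proof of blow-up for the inviscid GOY and
Sabra models. Kolmogorov's predictions were established in \cite{CFP,CF} for
nonnegative solutions of the forced KP model. We refer to \cite{CDF} for a
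survey.

A dyadic model is meant to retain only a few features of the Euler equations:
the quadratic nonlinearity, its scaling, and conservation of energy. One would
therefore like to know whether blow-up and the energy cascade are typical
consequences of these features, or depend on special signs and special designs.
We show that for large shell ratio they are typical. For almost every model in
$\mathcal B_{m,R}$, \emph{every} large solution blows up when $\gamma<1/3$
(Theorem \ref{thm:blowup}), and \emph{every} forced Leray--Hopf solution
carries a Kolmogorov cascade when $\gamma>1/3$ and $\nu$ is small (Theorem
\ref{thm:cascade}). The energy is supercritical for all $\gamma<1/2$, but
generic blow-up stops at Onsager's exponent $1/3$ (Theorem \ref{thm:regular}).
For the family \eqref{eq:KPO} we also find how large $\la$ has to be (Theorem
\ref{thm:KPO}).

The main tool is a nonlinear replacement for the functional of \cite{JL}. A
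linear functional can work only if the energy is handed to each shell within a
fixed half-space of $\R^m$. Ours measures each shell against the direction in
which a lower shell is currently driving it. Correlations between neighboring
shells were used for nonnegative KP solutions in \cite{Ch}. Generic energy
conserving nonlinearities were studied, in finite dimensions and with noise, in
\cite{BBCL}.

\section{Results and Conjectures}

We start with the condition on the coefficients. Let
\[
Q(x):=B_{-R,-R}(x,x),
\]
which describes how a shell drives the highest shell within its reach. We call
$B$ \emph{nondegenerate} if $Q(x)\neq0$ for all $x\neq0$. For \eqref{eq:KPO}
this means $\alpha\neq0$.

\begin{lem}\label{lem:basic}
The nondegenerate models form an open subset of $\mathcal B_{m,R}$ whose
complement has Lebesgue measure zero. Moreover, for every model and every
$\la>1$, the energy flux $\Pi_j:=-\sum_{i\leq j}a_i\cdot N_i(a)$ vanishes when
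$a_i=0$ for all $i>j$, and it satisfies
\begin{equation}\label{eq:flux}
|\Pi_j|\leq C(B,\la)\,\la^j\sum_{|i-j|\leq R}|a_i|^3 .
\end{equation}
\end{lem}

\begin{proof}
Openness follows from compactness of the unit sphere. Any quadratic map
$Q:\R^m\to\R^m$ comes from a model: take
$B_{0,R}(x,y)=-\frac12DQ(x)^Ty$, and let the remaining coefficients vanish. If
$Q$ has a nonzero root, then the resultant of its $m$ components is zero. The
resultant is a polynomial in the coefficients of $Q$, and it does not vanish at
$Q(x)=(x_1^2,\dots,x_m^2)$. So the degenerate models lie in a proper algebraic
subset of $\mathcal B_{m,R}$.

Next, attach to each term of \eqref{eq:cons} the unordered triple
$\{j,j+p,j+q\}$. Scaling the $x_i$ independently, we see that the terms with a
given triple cancel among themselves. In $\sum a_i\cdot N_i(a)$ these terms all
carry the same power of $\la$, given by the largest index of the triple. Hence
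only triples with an index $\leq j$ and an index $>j$ contribute to $\Pi_j$.
\end{proof}

By \eqref{eq:flux}, if $a(0)\in H^0$ and $\|a\|_s^3$ is integrable on $[0,T]$
for some $s>1/3$, then $\int_0^T|\Pi_j|\,dt\to0$. This gives the energy
equality
\begin{equation}\label{eq:energy}
\|a(t)\|_0^2+2\nu\int_0^t\|a\|_\gamma^2\,dt'=\|a(0)\|_0^2,\qquad 0\leq t\leq T.
\end{equation}

Our main result is the following.

\begin{thm}[Generic blow-up]\label{thm:blowup}
Let $B\in\mathcal B_{m,R}$ be nondegenerate and let $1/3<s<1/2$. There is
$\la_0=\la_0(B,s)$ such that for all $\la\geq\la_0$ and $0\leq\gamma<(1-s)/2$,
the following holds with a constant $C=C(B,\la,s,\gamma)$. If $\nu\geq0$ and
\[
C\nu<\|a(0)\|_0<\infty,\qquad T:=C/\|a(0)\|_0,
\]
then every solution of \eqref{eq:model} on $[0,T]$ satisfies
$\int_0^T\|a(t)\|_s^3\,dt=\infty$. In particular, if $a(0)\in H^1$, then the
$H^1$ solution blows up no later than $T$.
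\end{thm}

\begin{rem}
Every $\gamma<1/3$ is covered by taking $s$ close to $1/3$, and for $\nu=0$
every nonzero datum of finite energy is covered. The number $\la_0$ depends
only on $s$, $R$,
\[
\kappa:=\min_{|x|=1}|Q(x)|\qquad\text{and}\qquad M:=\max_{p,q}\|B_{p,q}\|.
\]
It cannot be chosen independently of $B$, by Theorem \ref{thm:KPO} below.
\end{rem}

To model a fluid in $\R^d$ with frequencies $\rho^j$ and the usual Laplacian,
one takes $\la=\rho^{1+d/2}$, in accordance with Bernstein's inequality, and
$\gamma=2/(d+2)$. Theorem \ref{thm:blowup} then reads as follows.

\begin{cor}[The dyadic Navier--Stokes equations]\label{cor:dim}
Let $B$ be nondegenerate. Suppose that $d\geq5$ and $\rho$ is large, or that
$\rho=2$ and $d$ is large. Then every $H^1$ solution whose Reynolds number
$\|a(0)\|_0/\nu$ exceeds a fixed constant blows up in finite time.
\end{cor}

For $\gamma>1/3$ we describe the cascade. Add a constant force $f\in\R^m$,
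normalized by $|f|=1$, to the equation for $a_0$. A global solution is called
\emph{Leray--Hopf} if it is bounded in $H^0$ and
\[
\|a(t)\|_0^2+2\nu\int_0^t\|a\|_\gamma^2\,dt'
\leq\|a(0)\|_0^2+2\int_0^tf\cdot a_0\,dt'\qquad\text{for all }t\geq0.
\]
Galerkin approximation provides one for every datum in $H^0$. Write $\av g$ for
a fixed generalized limit of $T^{-1}\int_0^Tg\,dt$ as $T\to\infty$, and set
\[
k_j:=\la^j,\quad \sigma:=2\gamma-\tfrac23,\quad \ep:=\av{f\cdot a_0},\quad
k_d:=\Big(\frac{\ep^{1/3}}{\nu}\Big)^{1/\sigma},\quad
S_j:=\sum_{i=j+1}^{j+2R}\av{|a_i|^2}.
\]
Thus $\ep$ is the mean energy input, $k_d$ is Kolmogorov's dissipation
wavenumber, and $S_j$ is the second order structure function.

\begin{thm}[Generic Kolmogorov cascade]\label{thm:cascade}
Let $B\in\mathcal B_{m,R}$ be nondegenerate, $\gamma>1/3$ and $\delta>0$. For
every sufficiently large $\la$ there are $C,\nu_0>0$ such that, for
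$0<\nu<\nu_0$, every Leray--Hopf solution of the forced system satisfies
\begin{gather}
\nu^{\delta}\leq\ep\leq\nu^{-\delta},\qquad
C^{-1}\leq\av{\|a\|_0^2}\leq\nu^{-\delta},\label{eq:zeroth}\\
0\leq1-\av{\Pi_j}/\ep\leq C(k_j/k_d)^{\sigma/2}
\qquad\text{for }k_j\leq k_d,\label{eq:45}\\
\nu^{\delta}k_j^{-2/3}\leq S_j\leq\nu^{-\delta}k_j^{-2/3}
\qquad\text{for }k_R\leq k_j\leq\nu^\delta k_d.\label{eq:23}
\end{gather}
\end{thm}

Estimate \eqref{eq:45} is the dyadic four-fifths law, on the whole inertial
range and with no loss. Estimates \eqref{eq:zeroth} and \eqref{eq:23} are the
zeroth law and the two-thirds law, up to the factors $\nu^{\pm\delta}$.

The next theorem shows that $1/3$ cannot be replaced by a larger dissipation
exponent in Theorem \ref{thm:blowup}. Fix a unit vector $\xi_0\in\R^m$.

\begin{thm}[Regularity above the Onsager exponent]\label{thm:regular}
There is $\eta=\eta(m)\in(0,1)$ with the following property. Suppose that
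$B\in\mathcal B_{m,1}$ satisfies
\begin{equation}\label{eq:near}
\big|Q(x)-|x|^2\xi_0\big|\leq\eta|x|^2,\qquad
\big|B_{0,1}(x,y)+(\xi_0\cdot y)x\big|\leq\eta|x||y|,
\end{equation}
and let $\gamma>1/3$. If $\la$ is large, depending on $B$ and $\gamma$, then for
every $\nu>0$ and every $a(0)\in H^1$ the $H^1$ solution of \eqref{eq:model} is
global. Moreover $\|a(t)\|_0\leq C/t$, where $C$ is independent of $\nu$ and of
the datum.
\end{thm}

\begin{rem}
The models satisfying \eqref{eq:near} are nondegenerate, and they form a set
with nonempty interior. So blow-up is not generic for $d=3$, where
$\gamma=2/5$. After replacing $a$ by $\alpha a$, every model \eqref{eq:KPO}
with $\alpha\neq0$ satisfies \eqref{eq:near}. The uniform decay in Theorem
\ref{thm:regular} is anomalous dissipation for every nonzero datum.
\end{rem}

For \eqref{eq:KPO}, the condition on $\la$ in the inviscid case of Theorem
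\ref{thm:blowup} can be made explicit.

\begin{thm}[The Kiselev--Zlato\v s family]\label{thm:KPO}
Consider \eqref{eq:KPO} with $\nu=0$, real $\alpha,\beta$ and any $\la>1$. Let
$1/3<s\leq1$. If $|\beta|<\la^s|\alpha|$, then no solution with
$0<\|a(0)\|_0<\infty$ has $\|a\|_s^3$ locally integrable on $[0,\infty)$. If
$|\beta|>\la^s|\alpha|$, then there is a nonzero steady solution in $H^s$.
\end{thm}

We turn to the proofs. Below, $C_0$ denotes constants depending only on $R$,
$\kappa$ and $M$, and in particular not on $\la$. Constants written $C$, or
hidden in $\lesssim$, may also depend on $\la$, $s$ and $\gamma$. None of them
depends on $\nu$, on $j$ or on the solution. Put
\[
c_j:=\la^{sj}a_j,\qquad K:=\la^{1-s},\qquad \omega_j:=\la^{2sR}K^j.
\]
The system, with a force $f$ that may be zero, becomes
\begin{equation}\label{eq:c}
\frac{dc_j}{dt}=\omega_j\sum_{p,q}\la^{\max(q,0)-s(p+q+2R)}
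B_{p,q}(c_{j+p},c_{j+q})-\nu\la^{2\gamma j}c_j+\delta_{j0}f .
\end{equation}
Theorems \ref{thm:blowup} and \ref{thm:cascade} both come from the next
inequality. It says that on average, and as long as viscosity is negligible,
$|c_j|^2$ cannot have a local maximum in $j$.

\begin{lem}\label{lem:key}
Let $B$ be nondegenerate and $1/3<s<1/2$. Suppose that $\la^{3s-1}$ is larger
than a constant depending only on $R$, $\kappa$ and $M$. Then for every solution
of \eqref{eq:c} and every $j\geq0$ there is a locally Lipschitz function
$L_j(t)$ such that
\begin{equation}\label{eq:Lbound}
|L_j|\leq C\la^{(2s-1)j}\big(|a_j|+|a_{j+R}|\big)
\end{equation}
and, for almost every $t$,
\begin{equation}\label{eq:key}
|c_j|^2\leq\frac{dL_j}{dt}+\frac1{4(3R+1)}\sum_{i=j-R}^{j+2R}|c_i|^2
+C\nu^2\la^{2(2\gamma+s-1)j}+\frac{C_0|f|}{\omega_R}\delta_{j0}.
\end{equation}
\end{lem}

\begin{proof}
The exponent of $\la$ in the sum in \eqref{eq:c} is zero for $p=q=-R$. For any
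other pair with $q\leq0$, it is at most $-s\leq1-3s$. For $q>0$ we have
$p\geq q-R$ and $q\leq R$, so it is at most
\[
q(1-2s)-sR\leq R(1-3s)\leq1-3s .
\]
Therefore
\begin{equation}\label{eq:split}
\frac{dc_j}{dt}=\omega_j\big(Q(c_{j-R})+r_j\big)-\nu\la^{2\gamma j}c_j
+\delta_{j0}f,\qquad |r_j|\leq C_0\la^{1-3s}\sum_{|i-j|\leq R}|c_i|^2 .
\end{equation}

Let $\mu=1/(12(3R+1))$, and define $h>0$ by $3M^2h^2=\mu\kappa^2$. Set
\[
\ell(x,y):=\frac1{\kappa^2}\,\frac{Q(x)\cdot y}{|x|^2+h^2|y|^2},
\qquad\ell(0,0):=0 .
\]
This function is smooth away from the origin and homogeneous of degree one, so
it is Lipschitz with constant $C_0$. For $(x,y)\neq0$ we have
\begin{align*}
\kappa^2\,\nabla_y\ell\cdot Q(x)
&=\frac{|Q(x)|^2}{|x|^2+h^2|y|^2}
-\frac{2h^2(Q(x)\cdot y)^2}{(|x|^2+h^2|y|^2)^2}\\
&\geq\kappa^2\big(|x|^2-h^2|y|^2\big)-2M^2h^2|y|^2 .
\end{align*}
Since $\kappa\leq M$, this gives
\begin{equation}\label{eq:coercive}
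\nabla_y\ell\cdot Q(x)\geq|x|^2-\mu|y|^2 .
\end{equation}

Now define
\[
L_j:=\omega_{j+R}^{-1}\,\ell(c_j,c_{j+R}).
\]
The bound \eqref{eq:Lbound} is immediate. At almost every time at which
$c_j=c_{j+R}=0$ we have $L_j'=0$, and \eqref{eq:key} is trivial. At the times
at which $(c_j,c_{j+R})\neq0$, the chain rule and \eqref{eq:split} give
\begin{align*}
L_j'\geq{}&\nabla_y\ell\cdot\big(Q(c_j)+r_{j+R}\big)
+K^{-R}\,\nabla_x\ell\cdot\big(Q(c_{j-R})+r_j\big)\\
&-C\nu\la^{(2\gamma+s-1)j}\big(|c_j|+|c_{j+R}|\big)
-C_0\omega_R^{-1}|f|\delta_{j0}.
\end{align*}
Write $\Sigma=\sum_{i=j-R}^{j+2R}|c_i|^2$, and note that
$K^{-R}\leq\la^{1-3s}$ because $s<1/2$. By \eqref{eq:coercive}, the first line
on the right is at least
\[
|c_j|^2-(\mu+C_0\la^{1-3s})\Sigma\geq|c_j|^2-2\mu\Sigma
\]
once $\la^{3s-1}$ is large. By Young's inequality, the viscous term is at most
$\mu\Sigma+C\nu^2\la^{2(2\gamma+s-1)j}$ in absolute value. This proves
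\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $U=\|a(0)\|_0$, and suppose that $\|a\|_s^3$ is integrable on $[0,T]$. Then
$X:=\int_0^T\|a\|_s^2\,dt$ is finite and \eqref{eq:energy} holds. In particular
$\|a(t)\|_0\leq U$, and \eqref{eq:Lbound} gives $\sum_j|L_j(t)|\leq CU$ because
$s<1/2$.

We integrate \eqref{eq:key}, with $f=0$, over $[0,T]$ and sum over $j\geq0$.
Each $|c_i|^2$ appears in at most $3R+1$ of the sums on the right, and
$2\gamma+s-1<0$. Hence $X\leq CU+X/4+C\nu^2T$, that is,
\[
X\leq C_1(U+\nu^2T)
\]
for some $C_1\geq1$ independent of $T$.

We claim that the theorem holds with the constant $8C_1$. Indeed, let
$T=8C_1/U$ and $U>8C_1\nu$. Then $\nu^2T\leq U$, so $X\leq2C_1U$. Since
$\gamma\leq s$, the energy equality gives
\[
\|a(t)\|_s^2\geq\|a(t)\|_0^2\geq U^2-2\nu X\geq U^2/2
\qquad\text{on }[0,T].
\]
It follows that $X\geq TU^2/2=4C_1U$, a contradiction.
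\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
For $d\geq5$ we have $\gamma\leq2/7<3/10$. So Theorem \ref{thm:blowup} applies
with $s=2/5$ whenever $\rho^{1+d/2}\geq\la_0(B,2/5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
Take $s=1/3+\theta$, where $0<\theta<1/6$ is so small that
\[
\theta\leq\sigma/4,\qquad 6\theta/\sigma<\delta,\qquad
2\theta/\sigma^2<\delta .
\]
Assume $\nu\leq1$, and put
\[
z_j=\av{|c_j|^2},\qquad \bar z_n=\max_{j\leq n}z_j,\qquad
z_n^+=\max_{n<j\leq n+2R}z_j .
\]
Since the solution is bounded in $H^0$, the derivatives of $c_j$, $|a_j|^2$ and
$L_j$ have zero average.

We first deal with the force. Averaging \eqref{eq:split} for $j=0$ gives
$1\leq\omega_0\av{|r_0|}+\nu z_0^{1/2}$. As $\nu z_0^{1/2}\leq z_0+1/4$, we
obtain
\begin{equation}\label{eq:zlow}
1\leq C_0\,\omega_0\,\bar z_R .
\end{equation}
So the last term of \eqref{eq:key} is at most $C_0K^{-R}\bar z_R$, which is at
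most $\bar z_R/4$ for large $\la$. Now average \eqref{eq:key} and maximize over
$j\leq n$. Since $2\gamma+s-1=\sigma+\theta$, the result is
$\bar z_n\leq\frac12\bar z_{n+2R}+C\nu^2k_n^{2\sigma+2\theta}$. Using
$\bar z_{n+2R}\leq\bar z_n+z_n^+$, we arrive at
\begin{equation}\label{eq:max}
\bar z_n\leq z_n^++C\nu^2k_n^{2\sigma+2\theta}\qquad(n\geq0).
\end{equation}
On the other hand, the energy inequality gives $\nu\av{\|a\|_\gamma^2}\leq\ep$,
and therefore
\begin{equation}\label{eq:diss}
z_n^+\leq\ep\nu^{-1}k_n^{2\theta-\sigma}.
\end{equation}

\emph{Lower bounds.} By \eqref{eq:zlow}, $\bar z_R\gtrsim1$, and so
$\av{\|a\|_0^2}\gtrsim1$. Define $k_*$ by $\nu k_*^{\sigma+\theta}=b$, where
$b>0$ is a small constant. Then \eqref{eq:max} shows that
\begin{equation}\label{eq:zplus}
z_n^+\gtrsim1\qquad\text{for }k_R\leq k_n\leq k_* .
\end{equation}
For small $\nu$ this range is nonempty. Taking its largest $n$ in
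\eqref{eq:diss} gives
\begin{equation}\label{eq:eplow}
\ep\gtrsim\nu k_*^{\sigma-2\theta}\gtrsim k_*^{-3\theta}
\gtrsim\nu^{3\theta/\sigma}.
\end{equation}
In particular $k_d\geq1$ for small $\nu$. From \eqref{eq:zplus} we also get
\begin{equation}\label{eq:Slow}
S_j\gtrsim k_j^{-2/3-2\theta}\gtrsim\nu^{2\theta/\sigma}k_j^{-2/3}
\qquad\text{for }k_R\leq k_j\leq k_* .
\end{equation}

\emph{Upper bounds.} Let $n$ be the largest index with $k_n\leq k_d$. Since
$\nu k_d^\sigma=\ep^{1/3}$, inequalities \eqref{eq:max} and \eqref{eq:diss}
give
\begin{equation}\label{eq:zup}
\bar z_{n+2R}\lesssim\ep^{2/3}k_d^{2\theta}.
\end{equation}
In particular $\ep^2\leq z_0\lesssim\ep^{2/3}(\ep^{1/3}/\nu)^{2\theta/\sigma}$.
As $\theta\leq\sigma/4$, this implies successively
\[
\ep\lesssim\nu^{-2\theta/\sigma},\qquad k_d\lesssim\nu^{-2/\sigma},\qquad
\bar z_{n+2R}\lesssim\nu^{-6\theta/\sigma}.
\]
Hence $S_j\lesssim\nu^{-6\theta/\sigma}k_j^{-2/3}$ for $k_j\leq k_d$, and
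\[
\av{\|a\|_0^2}\leq\bar z_n\sum_{j\leq n}k_j^{-2/3}
+\frac{\ep}{\nu k_d^{2\gamma}}\lesssim\nu^{-6\theta/\sigma}.
\]
Moreover $(k_d/k_*)^\sigma=b^{-1}\ep^{1/3}k_*^\theta\lesssim
\nu^{-2\theta/\sigma}$, so that $\nu^\delta k_d\leq k_*$ for small $\nu$.
Together with \eqref{eq:eplow} and \eqref{eq:Slow}, these estimates prove
\eqref{eq:zeroth} and \eqref{eq:23}.

\emph{The flux.} Averaging the energy balance of the shells $0,\dots,j$ gives
\[
\ep-\av{\Pi_j}=\nu\sum_{i\leq j}k_i^{\sigma-2\theta}z_i .
\]
For $k_j\leq k_d$, \eqref{eq:zup} bounds the right side by
$C\nu\ep^{2/3}k_d^{2\theta}k_j^{\sigma-2\theta}
=C\ep(k_j/k_d)^{\sigma-2\theta}$. This proves \eqref{eq:45}.
\end{proof}

For Theorem \ref{thm:regular} we work exactly at $s=1/3$, so that
$K=\la^{2/3}$. With $R=1$ and $f=0$, system \eqref{eq:c} reads
\begin{equation}\label{eq:FG}
\frac{dc_j}{dt}=K^{j+1}\big(F(c_{j-1},c_j)+G(c_j,c_{j+1})-d_jc_j\big).
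\end{equation}
Here $d_j=\nu K^{-1}\Lambda^j$, $\Lambda=\la^{2\gamma-2/3}$, and
\begin{align*}
F(x,y)&=Q(x)+\la^{-1/3}B_{-1,0}(x,y)+\la^{-2/3}B_{0,0}(y,y),\\
G(x,y)&=B_{0,1}(x,y)+\la^{-1/3}B_{1,1}(y,y).
\end{align*}
By the cancellation within each triple, noted in the proof of Lemma
\ref{lem:basic},
\begin{equation}\label{eq:FGcons}
y\cdot F(x,y)+x\cdot G(x,y)=0 .
\end{equation}
If \eqref{eq:near} holds with small $\eta$ and $\la$ is large, then $F$ and $G$
are as close as we like to $F_0=|x|^2\xi_0$ and $G_0=-(\xi_0\cdot y)x$. The
next lemma amounts to testing the equation against a Kolmogorov steady state,
an idea used for the KP model in \cite{CFP}.

\begin{lem}\label{lem:W}
Let $F,G$ be homogeneous quadratic maps that satisfy \eqref{eq:FGcons} and are
close enough to $F_0,G_0$. Then there are a unit vector $\xi$ and a quadratic
form $W$ such that, for all $x,y,z\in\R^m$,
\begin{gather*}
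\tfrac14\big(|x|^2+|y|^2\big)\leq W(x,y)\leq2\big(|x|^2+|y|^2\big),\\
\xi\cdot\big(F(x,y)+G(y,z)\big)\geq W(x,y)-W(y,z).
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{eq:FGcons}, the field $H(x)=F(x,x)+G(x,x)$ is tangent to the unit
sphere. For $F_0,G_0$ its restriction to the sphere is
$\xi_0-(\xi_0\cdot x)x$, which has a nondegenerate zero at $\xi_0$. So
$H(\xi)=0$ for a unit vector $\xi$ close to $\xi_0$.

Let $\Phi(x,y)=\xi\cdot(F+G)(x,y)$. Differentiating $x\cdot H(x)=0$ at $\xi$
gives $DH(\xi)^T\xi=0$, which means that
\[
g:=\nabla_x\Phi(\xi,\xi)=-\nabla_y\Phi(\xi,\xi).
\]
The vector $u=g-\xi$ is small, since it vanishes for $F_0,G_0$. The quadratic
form
\[
P(x)=\tfrac12|x|^2+(\xi\cdot x)(u\cdot x)-\tfrac12(u\cdot\xi)(\xi\cdot x)^2
\]
satisfies $\nabla P(\xi)=g$. Thus $(\xi,\xi)$ is in the kernel of the matrix of
\[
\Psi(x,y):=\Phi(x,y)-P(x)+P(y).
\]
But $\Psi$ is close to
$\frac12|x|^2+\frac12|y|^2-(\xi_0\cdot x)(\xi_0\cdot y)$, which has $2m-1$
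positive eigenvalues. Therefore $\Psi$ has $2m-1$ positive eigenvalues and the
eigenvalue zero, and so $\Psi\geq0$.

Finally put $W(x,y)=\xi\cdot F(x,y)+P(y)$. This form is close to
$|x|^2+\frac12|y|^2$, and
\[
\xi\cdot\big(F(x,y)+G(y,z)\big)=W(x,y)-W(y,z)+\Psi(y,z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Choose $\eta$ small and $\la$ large, so that Lemma \ref{lem:W} applies,
$K,\Lambda\geq2$, and $|G(x,y)|\leq2(|x|+|y|)|y|$. Let $a$ be a nonzero $H^1$
solution on its maximal interval of existence. For $j\geq0$ define
\[
Y_j^2=\sum_{i\geq j}K^{j-i}|c_i|^2=K^j\sum_{i\geq j}|a_i|^2,\qquad
D_j=\sum_{i\geq j}d_i|c_i|^2 .
\]
When we study $Y_j$ we use the time variable $\tau=K^{j+1}t$. By \eqref{eq:FG}
and \eqref{eq:FGcons}, the identity
\begin{equation}\label{eq:tail}
\frac12\frac{d}{d\tau}Y_j^2+D_j=-c_{j-1}\cdot G(c_{j-1},c_j)
\end{equation}
holds in integrated form. There is no flux at infinity because $a\in C_tH^1$.

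\emph{Step 1: a lower bound for the dissipation.} Suppose that $Z>0$ and
$Z/2\leq Y_j\leq Z$ on a compact $\tau$-interval $I$. We claim that
\begin{equation}\label{eq:step1}
Z^2|I|\leq C_2\,\frac{\Lambda^{1/2}}{Z}\Big(Z^2+\int_ID_j\,d\tau\Big)
\end{equation}
with an absolute constant $C_2$.

Let $n\geq j$ be the least index with $d_n\geq Z\Lambda^{-1/2}$, and write
$E=\Lambda^{1/2}D_j/Z$. Then $\sum_{i\geq n}|c_i|^2\leq E$. If $n>j$, then also
$d_n\leq Z\Lambda^{1/2}$. In that case, for $j\leq i<n$, we sum the inequality
of Lemma \ref{lem:W} over the shells $i,\dots,n$ and use \eqref{eq:FG} to get
\[
\frac14|c_i|^2\leq W(c_{i-1},c_i)\leq W(c_n,c_{n+1})
+\frac{d}{d\tau}\sum_{k=i}^nK^{j-k}\,\xi\cdot c_k+\sum_{k=i}^nd_k|c_k| .
\]
The first term on the right is at most $2E$. By the Cauchy--Schwarz inequality,
the sum being differentiated is at most $2Z$ in absolute value, and
\[
\sum_{k=i}^nd_k|c_k|\leq(2d_nD_j)^{1/2}\leq(2Z^2E)^{1/2}
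\leq\frac{Z^2}{64}+32E .
\]
Hence, for every $i\geq j$,
\[
\int_I|c_i|^2\,d\tau\leq\frac{Z^2|I|}{16}+16Z+136\int_IE\,d\tau .
\]
Multiply by $K^{j-i}$ and sum over $i\geq j$. The weights add up to at most $2$,
while $\int_IY_j^2\,d\tau\geq Z^2|I|/4$. This proves \eqref{eq:step1}.

\emph{Step 2: bounds that are uniform in time.} Let $A=1+11C_2\Lambda^{1/2}$
and $V=2\|a(0)\|_{1/3}$. We show by induction on $j$ that $Y_j\leq VA^j$ at all
times. For $j=0$ this holds because the energy does not increase.

Let $j\geq1$ and $Z=VA^j$. Initially $Y_j\leq V/2\leq Z/2$. If $Y_j$ ever
reaches $Z$, then there is an interval $I$ on which it passes from $Z/2$ to $Z$
while staying between these values. On $I$ we have $|c_j|\leq Z$ and, by the
inductive hypothesis, $|c_{j-1}|\leq Z/A$. So \eqref{eq:tail} gives
\[
\frac38Z^2+\int_ID_j\,d\tau\leq\frac{4Z^3|I|}{A}.
\]
Inserting this in \eqref{eq:step1} yields
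$A\leq\frac{32}{3}C_2\Lambda^{1/2}$, a contradiction.

\emph{Step 3: conclusion.} Since $\gamma>1/3$, we have $A<\Lambda$ for large
$\la$. By Step 2,
\[
\la^j|a_j|=K^j|c_j|\leq V(A/\Lambda)^j\la^{2\gamma j}.
\]
The $H^1$ energy estimate, again in integrated form, now gives
\[
\frac12\frac{d}{dt}\|a\|_1^2+\nu\|a\|_{1+\gamma}^2
\leq C\sum_j\la^{3j}|a_j|^3
\leq CV\sum_j(A/\Lambda)^j\la^{(2+2\gamma)j}|a_j|^2 .
\]
The first inequality shows that $\|a\|_{1+\gamma}^2$ is locally integrable. In
the last sum, the terms with $CV(A/\Lambda)^j\leq\nu$ are absorbed on the left,
and the finitely many others are bounded in terms of the energy. So
$\|a\|_1^2$ grows at most linearly, and the solution is global.

Finally, $Y_0=\|a\|_0$ is nonincreasing. By \eqref{eq:tail},
$\int_ID_0\,d\tau\leq Z^2/2$ on any interval $I$ where $Y_0\leq Z$. Hence, by
\eqref{eq:step1}, the time that $Y_0$ spends in $[Z/2,Z]$ is at most $C/Z$. If
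$a(t)\neq0$, we sum this over $Z=2^k\|a(t)\|_0$, $k\geq1$, and obtain
$t\leq C/\|a(t)\|_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KPO}]
The nonlinearity can be written as
\[
N_j=\la^ja_{j-1}(\alpha a_{j-1}+\beta a_j)
-\la^{j+1}a_{j+1}(\alpha a_j+\beta a_{j+1}).
\]
So $a_j=(-\alpha/\beta)^j$ is steady, which proves the second assertion.

For the first, we may take $\alpha=1$ and, lowering $s$ slightly, $s<1$. Suppose
that $\|a\|_s^3$ is locally integrable. We use the functional
$L=\sum_j\la^{(2s-1)j}a_j$ of \cite{JL}, and compute its derivative exactly. We
have $|L|\leq C\|a\|_s$, and the differentiated series converges absolutely in
$L^1_{\rm loc}$. Put $u=\beta\la^{-s}\in(-1,1)$ and $v=\la^{1-3s}\in(0,1)$.
Then
\begin{align*}
\la^{-2s}L'&=\sum_{j\geq0}(c_j+uc_{j+1})(c_j-vc_{j+1})\\
&=\frac{1+uv}{2}c_0^2+\frac{(1+u)(1-v)}{4}\sum_{j\geq0}(c_j+c_{j+1})^2\\
&\qquad+\frac{(1-u)(1+v)}{4}\sum_{j\geq0}(c_j-c_{j+1})^2 .
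\end{align*}
Thus $L'\gtrsim\|a\|_s^2$. By \eqref{eq:energy}, $\|a\|_s\geq U:=\|a(0)\|_0$,
and so $L'\gtrsim U^2+L^2$. This inequality cannot hold on an interval longer
than $C/U$.
\end{proof}

\begin{rem}
In \eqref{eq:model}, as in \eqref{eq:KPO}, a triple of shells is weighted
according to its largest index. Using the smallest index gives the same class
of systems for each $\la$, but a different limit $\la\to\infty$. Inviscid
blow-up is generic under that convention too. The exponent count leading to
\eqref{eq:split} now gives $\omega_j=\la^{(2s-1)R}K^j$, and the factor
$\la^{1-2s}$ in the bound for $r_j$. For $1/2<s<1$ and large $\la$, both this
factor and $K^{-1}$ are small, so \eqref{eq:key} holds with the same proof. For
$\nu=0$ and $f=0$, the sum $L=\sum L_j$ then satisfies $|L|\leq C\|a\|_s$ and
$L'\geq\frac34\|a\|_s^2$. The end of the last proof shows that every nonzero
solution of finite energy blows up in $H^s$.
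\end{rem}

We end with what remains open. Theorems \ref{thm:blowup}, \ref{thm:cascade} and
\ref{thm:regular} require a large shell ratio, and they say nothing about the
endpoint $\gamma=1/3$. For fixed $\la$, Lemma \ref{lem:key} reaches the exponent
$1/3+O(1/\log\la)$ and not $1/3$. This order is optimal for the lemma. To see
this, take $m=2$, $R=1$ and $Q(x,y)=(x^2-y^2,4xy)$, and complete $Q$ to a model
as in the proof of Lemma \ref{lem:basic}. With $\zeta=-(2\la)^{-1/3}$, the
sequence $a_j=(0,\zeta^j)$ is a steady solution for $\nu=0$ and
$f=(2\la\zeta,0)$. It carries no flux, yet it decays faster than Kolmogorov's
spectrum by the factor $2^{-j/3}$. We do not know whether such states can
attract viscous solutions. We conjecture that the factors $\nu^{\pm\delta}$ in
\eqref{eq:zeroth} can be replaced by constants whenever the forced inviscid
model has no solution that stays bounded in some $H^s$, $s>1/3$.

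It would be even more interesting to treat degenerate models. These include the
GOY and Sabra models, in which a single shell is a steady state, as a single
Fourier mode is for the Euler equations. Not every solution can blow up there.
We conjecture that almost every solution does, at least when $\la$ is large and
these steady states are linearly unstable.

\end{document}
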